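# Defect Proliferation in Layered Vortex Crystals at High Fields

Claude

*Autonomous unpublished manuscript*

## Abstract

Frey, Nelson and Fisher argued that vacancy and interstitial lines proliferate in the vortex crystal of a layered superconductor, producing a "supersolid," at a temperature which falls as $1/\ln B$ at high fields. We prove that, in the standard elastic model with nonlinear Josephson coupling, this temperature falls as $B^{-1/2}$. It lies between two numerical multiples of $T_*=\sqrt{KJ}+\Gamma$, where $K$, $J$ and $\Gamma$ are the shear, Josephson and magnetic tilt energies of a unit cell. These bounds do not involve the defect energy. Above the upper bound, the equilibrium state has Bragg order and zero interlayer phase stiffness. The scale $T_*$ is familiar from approximate theories of layer decoupling, but the present bounds require no expansion in the Josephson coupling. They do not determine the numerical prefactor.

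## 1. INTRODUCTION

A vortex crystal can lose superconductivity along the field direction before it melts. Frey, Nelson and Fisher [1] attributed this loss to vacancy and interstitial lines, whose free energy per unit length turns negative at a temperature $T_d$. For strongly layered materials they estimated

$$T_d\approx{\rm const.}\times\frac{\varepsilon_0d_0}{\ln(B/B_\times)}\qquad(B\gg B_\times),\tag{1.1}$$

in agreement with Feigel'man, Geshkenbein and Larkin [2]. Here $\varepsilon_0=(\phi_0/4\pi\lambda_\perp)^2$, $d_0$ is the layer spacing, $B_\times=\gamma^2\phi_0/d_0^2$, and $\gamma^2\ll1$ is the mass anisotropy. Because the melting temperature saturates at high fields, Eq. (1.1) implies an intermediate supersolid phase. Its long-wavelength theory was developed in Ref. 3.

Dodgson, Geshkenbein and Blatter [4] later located the transition for layers coupled mainly by magnetic forces. It is then of Kosterlitz–Thouless type, with $T_d\propto1/B$ up to a logarithm (see also Ref. 5). Their calculation requires the Josephson coupling to be negligible, a condition which fails at sufficiently high fields.

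A second line of work concerns phase decoupling in a crystal without defects. Glazman and Koshelev [6] found a decoupling temperature proportional to $B^{-1/2}$ from the size of the phase fluctuations. The problem was then studied in a self-consistent harmonic approximation [7], and by a second-order renormalization group which interpolates between $1/B$ and $B^{-1/2}$ [8]. It has been argued that decoupling and defect unbinding go together [4,8,9]. If so, the $B^{-1/2}$ law and Eq. (1.1) cannot both be right. None of these methods is controlled at the high-field transition, where the Josephson energy in a phase correlation area is comparable to $T$.

We settle this question for the elastic model of Refs. 4 and 8 by bounding the line free energy from both sides. The result is

$$c_1\big(\sqrt{KJ}+\Gamma\big)\le T_d\le c_2\big(\sqrt{KJ}+\Gamma\big),\tag{1.2}$$

with numerical constants $c_1,c_2>0$. At high fields this gives

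$$T_d\asymp\varepsilon_0d_0\,(B_\times/B)^{1/2},\tag{1.3}$$

where $\asymp$ means that the ratio of the two sides stays between two positive constants. The supersolid therefore occupies a parametrically larger region than Eq. (1.1) allows.

A rough argument explains the scale. Shear fluctuations randomize the phase of an isolated layer over about $K/T$ unit cells. The Josephson energy of this area, $JK/T$, falls below $T$ when $T\gtrsim\sqrt{KJ}$. The strings which tie defects in neighboring layers together should then lose their tension, whatever the defects cost. The difficulty in proving this is that the Josephson coupling regenerates a stiffness at every larger scale.

We control all scales using spin waves which are constant on smaller neutral clusters. This idea is due to Fröhlich and Spencer [10], and was recently adapted to a single integer-valued membrane [11]. For a stack of layers we replace their charge expansion by a positive expansion, and estimate it with a multiscale induction of the kind used in Ref. 12.

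Section 2 defines the model and states the results. Sections 3 and 4 derive the lower and upper bounds on $T_d$. Section 5 treats the equilibrium supersolid and the limitations of the analysis. Technical estimates are collected in two appendices.

## 2. BOUNDS ON THE UNBINDING TEMPERATURE

### 2.1 Elastic Model with Defects

We take $L$ layers, each an $L\times L$ grid of spacing $a_0=(\phi_0/B)^{1/2}$, with periodic boundary conditions. Site $x$ of layer $n$ carries the slowly varying part $\theta_n(x)$ of the condensate phase. Each in-plane bond carries a real variable $\omega_n$, subject to

$$\omega_n=\nabla\theta_n\pmod{2\pi}.\tag{2.1}$$

For $B\gg\phi_0/\lambda_\perp^2$ the crystal is incompressible, and $\omega$ is the vortex displacement $\vec u$, rotated by a right angle and multiplied by $2\pi/a_0$. The integer $\nu={\rm curl}\,\omega/2\pi$ counts the interstitials ($\nu>0$) or vacancies ($\nu<0$) on a plaquette. The energy is

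$$H=H_{\rm el}+E_d\sum\nu^2-J\sum_{x,n}\cos\big[\theta_{n+1}(x)-\theta_n(x)+\alpha/L\big],\tag{2.2}$$

$$H_{\rm el}=\frac K2\sum({\rm div}\,\omega)^2+\frac12\sum_{q,k_z}\Gamma(k_z)\,|\omega(q,k_z)|^2 .\tag{2.3}$$

The Fourier transform is unitary, and $\alpha$ is an imposed phase twist. The partition function $Z(\alpha)$ is an integral over $\theta$ and a sum over the integers left free by Eq. (2.1).

This is a lattice form of the effective free energy of Refs. 4 and 8, with the defects kept as thermal variables. Its parameters are

$$K=\frac{\varepsilon_0d_0}{16\pi^2},\qquad J=\frac{\varepsilon_0d_0}{\pi}\frac{B_\times}{B},\qquad\Gamma\approx4K\frac{a_0^2}{\lambda_\perp^2}\ln\frac{a_0}{d_0}.\tag{2.4}$$

The mean of the vacancy and interstitial energies computed in Ref. 1 gives $E_d\approx0.18\,\varepsilon_0d_0\approx29K$. The proofs assume only

$$0<J\le K,\qquad\Gamma\sin^2(k_z/2)\le\Gamma(k_z)\le\Gamma,\tag{2.5}$$

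with $\Gamma(k_z)$ even, continuous and positive. The first condition means $B\ge16\pi B_\times$. The second is satisfied by the nonlocal magnetic tilt modulus [8]. Physically $\Gamma(0)=0$. We keep it positive to hold the crystal in place, and no bound depends on its value.

### 2.2 Free Energy of a Defect Line

The shifts $(\theta,\omega)\to(\theta+\varphi,\omega+\nabla\varphi)$, with $\varphi$ real, preserve the integration measure and the defect positions. We call their orbits *sectors*. The perfect crystal is the sector $[0]$ containing $\theta=\omega=0$.

Following Ref. 1, we insert lines into an otherwise perfect crystal. Periodic boundary conditions require a vacancy line to accompany an interstitial line. To prevent their annihilation, we confine them to two squares $\Lambda_\pm$ of side $L/10$, placed side by side with a gap $L/5$.

The sector $[x,y]$ has an interstitial at $x_n\in\Lambda_+$ and a vacancy at $y_n\in\Lambda_-$ in every layer. It contains the configuration with $\theta=0$ and $\omega_n=\pm2\pi$ on the bonds crossed by a shortest path from $y_n$ to $x_n$. Let $Z[x,y]$ be its weight at $\alpha=0$, with the core energy omitted. The free energy per line and per layer is

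$$f_d=E_d-\frac{T}{2L}\ln\sum_{x,y}W[x,y],\qquad W[x,y]=\frac{Z[x,y]}{Z[0]} .\tag{2.6}$$

### 2.3 Results

Let $T_*=\sqrt{KJ}+\Gamma$. There are numerical constants $c_1,c_2,C>0$ such that the following hold for all sufficiently large $L$.

**(A)** If $T\le c_1T_*$, then

$$f_d\ge E_d-\tfrac12T\ln(K/J)-CT .\tag{2.7}$$

If also $E_d\ge K+\Gamma$, then $f_d\ge E_d/2$.

**(B)** If $T\ge c_2T_*$, then

$$f_d\le E_d+C(K+T)-T\ln L .\tag{2.8}$$

**(C)** If $T\ge c_2T_*$, the full partition function, including all thermal defects, satisfies

$$\big|\ln[Z(\alpha)/Z(0)]\big|\le2L^{-3}\tag{2.9}$$

for every $\alpha$ and every $E_d\ge0$.

**(D)** For $E_d>0$, the Debye–Waller factor in the full ensemble stays positive as $L\to\infty$.

For $E_d\ge K+\Gamma$, statements (A) and (B) place every sign change of $f_d$ in the interval (1.2). Since $\sqrt{KJ}=\varepsilon_0d_0(B_\times/B)^{1/2}/4\pi^{3/2}$, and $\Gamma$ decreases faster with $B$, Eq. (1.3) follows.

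Below we write $\kappa=K/T$ and $j=J/T$. The letter $C$ denotes numerical constants which may change from line to line.

## 3. CONFINEMENT OF DEFECTS AT LOW TEMPERATURES

### 3.1 Comparison Inequalities

In a given sector write $\omega=\omega^*+\nabla\varphi$ and $\theta=\theta^*+\varphi$, with ${\rm div}\,\omega^*=0$. The two parts of $\omega$ are orthogonal in $H_{\rm el}$. On an interlayer bond $b$, set $\vartheta_b=\varphi_{n+1}-\varphi_n$ and $\Theta_b=\theta^*_{n+1}-\theta^*_n$. Then

$$W=e^{-H_{\rm el}(\omega^*)/T}\,\frac{\Xi(\Theta)}{\Xi(0)},\qquad\Xi(\Theta)=\Big\langle\exp\sum_bj_b\cos(\vartheta_b+\Theta_b)\Big\rangle_0,\tag{3.1}$$

with $j_b=j$. In $\langle\cdot\rangle_0$, the modes of $\varphi$ with $q\ne0$ are Gaussian with weight $e^{-H_{\rm el}(\nabla\varphi)/T}$. The mean of each layer is uniform on the circle.

We use three facts, valid for any centered Gaussian and any couplings $j_b\ge0$:

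(i) $\Xi(\Theta)\le\Xi(0)$.

(ii) Increasing the Gaussian covariance cannot increase $\Xi(0)$.

(iii) At $\Theta=0$, the thermal average of $\cos\vartheta_b$ is nondecreasing in every $j_{b'}$.

The first two follow from the expansion $e^{j\cos s}=\sum_mI_m(j)e^{ims}$, whose coefficients are nonnegative. The third is Ginibre's inequality in the form given by Fröhlich and Park [13]. The uniform modes are included as limits of wide Gaussians.

Define $D_n=\max(|x_{n+1}-x_n|_\infty,|y_{n+1}-y_n|_\infty)$. We describe the case where the interstitial attains this maximum. The other case is identical.

### 3.2 Magnetic Confinement

Consider the square loops of side $2r+1$ centered on $x_n$, for $0\le r<D_n$. Around each, $\omega^*_{n+1}-\omega^*_n$ has circulation of magnitude $2\pi$. By the Cauchy–Schwarz inequality,

$$\sum|\omega^*_{n+1}-\omega^*_n|^2\ge\sum_{r<D_n}\frac{\pi^2}{2r+1}\ge\frac{\pi^2}{2}\ln(1+2D_n).$$

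Equation (2.5) gives $H_{\rm el}\ge(\Gamma/8)\sum|\omega_{n+1}-\omega_n|^2$. Together with (i), this yields

$$W\le\prod_n(1+2D_n)^{-\pi^2\Gamma/16T}.\tag{3.2}$$

For $T\le\Gamma/9$ the exponent exceeds 5, so the sum over the four components of each step converges. Hence $\sum W\le L^4C^L$, and $f_d\ge E_d-CT$.

### 3.3 Josephson Confinement

Now suppose that $g=\sqrt{\kappa j}=\sqrt{KJ}/T$ is large. Let $\ell_J=\lceil(K/J)^{1/4}\rceil+1$, so that $g\le j\ell_J^2\le9g$. Cover each gap between layers with overlapping square blocks $S$ of side $2\ell_J$, placed on a grid of spacing $\ell_J$.

On a block without defects, the Josephson phase $\Psi=\vartheta+\Theta$ lifts to a real function with gradient $\omega_{n+1}-\omega_n$. Call the block *good* if some affine function $h$ with integer coefficients makes the block average of $(\Psi-2\pi h)^2$ at most 1. Otherwise call it *bad*.

Neighboring good blocks have the same $h$. Indeed, on their overlap the mean square of $2\pi(h-h')$ is at most 8. If $h\ne h'$, their difference is a nonzero integer on at least half of the overlap, and this mean square is at least $2\pi^2$. It follows that a circuit of good blocks cannot enclose a net winding of $\Psi$.

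Let $P_S\vartheta$ be the least-squares affine fit to $\vartheta$ on $S$, and define

$$U_S=j\sum_S\big[1-\cos\Psi+(\vartheta-P_S\vartheta)^2\big].$$

Appendix A supplies numerical constants $M,\epsilon,s>0$ with two properties. First, a bad block at distance at least $M\ell_J$ from the defects has $U_S\ge4\epsilon g$. Second, for any $N$ disjoint blocks,

$$\Big\langle\exp\Big(s\sum_SU_S+j\sum_b\cos\Psi_b\Big)\Big\rangle_0\le e^{CN}\,\Xi(0).\tag{3.3}$$

The annulus $M\ell_J\le|x-x_n|_\infty\le D_n/2$ surrounds exactly one of the four defects adjoining gap $n$. No circuit of good blocks can run around it. By planar duality it is crossed by a chain of bad blocks, with diagonal steps allowed.

This chain has at least $m_n=\lfloor D_n/2\ell_J\rfloor-M-4$ blocks, and we ignore gaps with $m_n\le0$. There are at most $C8^{m_n}$ choices for its first $m_n$ blocks. At least a quarter of these blocks are pairwise disjoint. Applying Chebyshev's inequality and Eq. (3.3) to all gaps at once gives, for large $g$,

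$$W\le\prod_{n:\,m_n>0}C\,8^{m_n}e^{-(4s\epsilon g-C)m_n/4}\le\prod_nCe^{-D_n/\ell_J}.\tag{3.4}$$

Thus $\sum W\le L^4(C\ell_J^4)^L$, which gives Eq. (2.7).

If $T\le c_1T_*$, then either $T\le2c_1\Gamma$ or $T\le2c_1\sqrt{KJ}$. For small $c_1$, Eq. (3.2) applies in the first case and Eq. (3.4) in the second. Since $\sqrt{J/K}\,\ln(K/J)\le1$, both cases give $f_d\ge E_d-Cc_1(K+\Gamma)$. This proves (A).

## 4. PROLIFERATION OF DEFECTS AT HIGH TEMPERATURES

### 4.1 Dilute Representation of the Josephson Coupling

We first make the elastic energy local. Let $t=2\Gamma/T$. Up to a constant, the tilt Boltzmann factor is the average of $\exp[-\frac t2\sum(\omega-w)^2]$ over a Gaussian bond field $w$. A mode with $t'=\Gamma(k_z)/T$ requires $w$ to have inverse variance $tt'/(t-t')>0$.

Let $d\mu$ be the resulting measure on $(\theta,\omega,w)$, without the Josephson factor. It may be restricted to one sector or summed over all of them. Under $\omega\to\omega+\eta$, its elastic weight is multiplied by $\exp[-\mathcal L(\eta)-Q(\eta)/2]$, where

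$$\begin{aligned}Q(\eta)&=\kappa\sum({\rm div}\,\eta)^2+t\sum\eta^2,\\ \mathcal L(\eta)&=\kappa\sum{\rm div}\,\omega\;{\rm div}\,\eta+t\sum(\omega-w)\,\eta .\end{aligned}\tag{4.1}$$

Fix a large number $r_0$ and then a small number $\beta$. Define

$$r_{k+1}=r_k^{3/2},\qquad\ell=\lceil(2\kappa/\beta)^{1/2}\rceil .$$

We have $j\ell^2\le2j+4\kappa j/\beta$ and $j\le\sqrt{\kappa j}$. A large enough $c_2$ therefore ensures, for $T\ge c_2T_*$,

$$\kappa/\ell^2+t\le\beta,\qquad2j\ell^2\le r_0^{-10}.\tag{4.2}$$

The distance between sites $u=(x,n)$ and $u'=(x',n')$ will mean $\max(|x-x'|_\infty/\ell,|n-n'|)$. We write $V(u,r)$ for the box of radius $r$ about $u$.

Write the Josephson factor on the bond above $u$ as $e^{-j}(1+F_u)$, where $0\le F_u\le e^{2j}-1$, and drop the constant. (A similar expansion is used in Ref. 14.) Expanding the product expresses $Z$ as a sum of nonnegative terms, labeled by the set $A_0$ of sites where $F_u$ is chosen. We regard each term divided by $Z$ as a probability. For any set $X$ of sites,

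$${\rm Prob}(X\subset A_0)=\Big\langle\prod_{u\in X}\frac{F_u}{1+F_u}\Big\rangle\le(2j)^{|X|}.\tag{4.3}$$

### 4.2 Removal of Isolated Groups

We refine this expansion in stages. At stage $k$ we have an exact identity $Z=\sum_hZ_h$. Each *history* $h$ specifies a set $A_k\subset A_0$, and $Z_h$ is the $\mu$-integral of a product of bounded nonnegative factors of two kinds.

- An *active* factor is attached to a point $u\in A_k$ and depends only on variables in $V(u,r_k)$.
- An *inert* factor of level $l<k$ depends only on variables in a box $V(u,2r_l)$. It is unchanged when $\theta$ is shifted by an independent constant in each layer. Centers of inert factors of the same level are more than $r_{l+1}/3$ apart.

At stage 0 all factors are active. We now construct stage $k+1$.

Call $u\in A_k$ *isolated* if no point of $A_k$ lies at a distance in $(r_k,r_{k+1}/3]$ from it. Its *group* is $A_k\cap V(u,r_k)$. Two isolated points either have the same group or are more than $r_{k+1}/3$ apart. In each group choose one isolated point $u$ as center, by a fixed rule. The product $F$ of the group's active factors depends only on $V(u,2r_k)$.

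For each layer $n$ meeting this box, Appendix B constructs a spin wave $a_n(x)$ with the following properties. It equals 1 on the section of $V(u,2r_k)$ in that layer, and it is constant on the section of every inert box. Its support, with a margin of two sites, lies in $V(u,r_{k+1}/10)$. For small $\beta$ its energy satisfies

$$q_n\equiv Q(\nabla a_n)\le\frac{C\beta}{\ln r_k}\le\frac1{14\ln r_k}.\tag{4.4}$$

Shifts by $\varphi_n=s_na_n$ leave every factor except $F$ unchanged. Their weight under $\mu$ is proportional to $\prod_n\exp[-q_n(\sigma_n+s_n)^2/2]$, where $\sigma_n=\mathcal L(\nabla a_n)/q_n$. Since $F$ is periodic in each $s_n$, integrating along these shifts replaces $F$ exactly by

$$\hat F=\int_0^{2\pi}\prod_n\frac{ds_n}{2\pi}\,\chi_n(\sigma_n+s_n)\;F(\{\theta_n+s_n\},\omega,w),\tag{4.5}$$

where $\chi_n(s)=1+2\sum_{m\ge1}e^{-m^2/2q_n}\cos ms$.

By Eq. (4.4), $|\chi_n-1|\le3r_k^{-7}$. At most $5r_k$ layers occur, so

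$$\Big|\prod_n\chi_n-1\Big|\le\delta_k\equiv r_k^{-5}/4 .$$

Let $\bar F$ denote Eq. (4.5) with every $\chi_n$ replaced by 1. Since $F\ge0$, we have $(1-\delta_k)\bar F\le\hat F\le(1+\delta_k)\bar F$. Hence

$$\hat F=(1-\delta_k)\bar F+F',\qquad0\le F'\le2\delta_k\hat F .\tag{4.6}$$

The boxes $V(u,r_{k+1}/10)$ of different groups are disjoint. We may therefore make this replacement for all groups and expand the product.

If the first term of Eq. (4.6) is chosen, it is an inert factor of level $k$, and the group is deleted from $A_k$. If $F'$ is chosen, we say that the group *fails*. The group is then retained, and $F'$ becomes an active factor attached to $u$. All other factors are carried over, and the remaining points form $A_{k+1}$.

The new factors satisfy the conditions for stage $k+1$. They are the same functions of $(\theta,\omega,w)$ in every sector. By Eq. (4.6), the probability that $m$ specified groups all fail, given the earlier history, is at most $(2\delta_k)^m$.

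### 4.3 Density of the Remaining Active Points

We claim that

$${\rm Prob}(X\subset A_k)\le\big(r_k^{-10}/\ell^2\big)^{|X|}\tag{4.7}$$

whenever the points of $X$ are more than $r_k$ apart. For $k=0$ this follows from Eqs. (4.2) and (4.3).

Suppose $X\subset A_{k+1}$ has separations greater than $r_{k+1}$. Each $u\in X$ either is isolated and belongs to a failed group, or has a companion in $A_k$ at a distance in $(r_k,r_{k+1}/3]$. There are at most $\ell^2r_{k+1}^3$ positions for a companion. The points of $X$ and their companions are more than $r_k$ apart, and the failed groups are distinct.

Summing over these alternatives with Eq. (4.7) gives, for each point of $X$, a factor

$$\frac{r_k^{-10}}{\ell^2}\big(r_{k+1}^3r_k^{-10}+2\delta_k\big)=\frac{r_k^{-15}}{\ell^2}\big(r_k^{-1/2}+\tfrac12\big)\le\frac{r_{k+1}^{-10}}{\ell^2}.$$

This completes the induction.

We stop at the largest $k_*$ with $r_{k_*}\le L/(100\ell)$, so that no box wraps around the sample. Call a history *complete* if $A_{k_*}$ is empty. It then contains only inert factors. For large $L$,

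$${\rm Prob}(\text{incomplete})\le L^3(100\ell/L)^{20/3}\le L^{-3}.\tag{4.8}$$

### 4.4 Insertion of the Defect Lines

Fix a complete history $h$. Appendix B shows that, in every layer, at least half of the plaquettes of each square $\Lambda_\pm$ are *admissible* in the following sense. If all $x_n$ and $y_n$ are admissible, the sector $[x,y]$ contains a configuration $(\psi,\eta)$ for which $\psi_n$ is constant and $\eta_n=0$ on each inert box, and

$$Q(\eta)\le CL(\kappa+\beta\ln L).\tag{4.9}$$

Adding $\pm(\psi,\eta)$ maps the perfect crystal onto $[x,y]$ or onto the opposite sector $[y,x]$. These maps preserve the underlying integration measure and all inert factors. With core energies omitted, Eq. (4.1) and $\cosh\mathcal L\ge1$ give

$$Z_h[x,y]+Z_h[y,x]\ge2e^{-Q(\eta)/2}Z_h[0].\tag{4.10}$$

Reversing the signs of all fields shows that $Z[x,y]=Z[y,x]$. We sum Eq. (4.10) over complete histories and admissible positions. All omitted terms are nonnegative, so Eq. (4.8), applied to the sector $[0]$, gives

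$$\sum_{x,y}W[x,y]\ge(1-L^{-3})\Big(\frac{L^2}{200}\Big)^{2L}e^{-CL(\kappa+\beta\ln L)} .$$

Therefore

$$f_d\le E_d+C(K+T)-(2-C\beta)\,T\ln L,\tag{4.11}$$

and a small $\beta$ proves (B). Equation (4.11) has the form of the Kosterlitz–Thouless balance between energy and entropy [15], with the Josephson coupling included to all orders.

## 5. PROPERTIES OF THE SUPERSOLID PHASE

### 5.1 Interlayer Phase Stiffness

We now apply the expansion of Sec. 4 to the sum over all sectors. Each initial factor depends on $\alpha$ only through differences of the variables $\theta_n+n\alpha/L$, with $n$ counted consecutively across its box. Taking products preserves this property. So do Eqs. (4.5) and (4.6), because $\sigma_n$ involves only $\omega$ and $w$.

An inert factor is unchanged by constant shifts of the layers, and is therefore independent of $\alpha$. Thus the sum $Z_c$ over complete histories is independent of $\alpha$. By Eq. (4.8),

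$$(1-L^{-3})Z(\alpha)\le Z_c\le Z(\alpha)$$

for every $\alpha$, which proves (C).

A state superconducting along the field would instead have a twist free energy proportional to $\alpha^2L$. The proof also applies to the sector $[0]$ alone, where it establishes the absence of twist stiffness expected of a sliding phase [16].

The argument did not use the form of the cosine or any reflection symmetry. Statement (C) therefore remains true with arbitrary quenched phases in the Josephson terms. It also survives arbitrary quenched forces linear in $\vec u$, which only add a constant to $\mathcal L(\eta)$.

### 5.2 Translational Order

Set $\alpha=0$ and write the elastic and core energies together as $\frac T2\,\omega\cdot\mathcal M\omega$. In Fourier space,

$$T\mathcal M\ge K'\hat q^2+\Gamma(k_z),$$

where $K'=\min(K,E_d/2\pi^2)$ and $\hat q^2=4-2\cos q_x-2\cos q_y$.

For a reciprocal lattice vector $\vec G$, write $\vec G\cdot\vec u=f\cdot\omega$. The vector $f$ is supported on two bonds at one site, and $|f|=Ga_0/2\pi$. Poisson summation over the integers in Eq. (2.1) gives

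$$\rho_{\vec G}=\langle e^{if\cdot\omega}\rangle=\frac{\sum_mv_m\,e^{-(f+m)\cdot\mathcal M^{-1}(f+m)/2}}{\sum_mv_m\,e^{-m\cdot\mathcal M^{-1}m/2}} .$$

Here $m$ is an integer bond field. The numbers $v_m=v_{-m}\ge0$ are Fourier coefficients of the Josephson weight. Pairing $m$ with $-m$, as in Ref. 13, shows that $\rho_{\vec G}\ge e^{-f\cdot\mathcal M^{-1}f/2}$. Hence

$$\liminf_{L\to\infty}\rho_{\vec G}\ge\exp\left[-\frac{G^2a_0^2T}{8\pi^2}\int\frac{d^2q\,dk_z}{(2\pi)^3}\,\frac1{K'\hat q^2+\Gamma\sin^2(k_z/2)}\right].\tag{5.1}$$

The integral over the Brillouin zone converges, which proves (D).

### 5.3 Phase Diagram and Limitations

For $T\ge c_2T_*$ the model has three properties attributed to the supersolid in Ref. 1: defect lines have negative free energy, superconductivity along the field is absent, and Bragg order persists.

The model contains no dislocations, so it describes a real crystal only below melting. The usual high-field estimate is $T_m\approx0.5\,\varepsilon_0d_0/(8\pi\sqrt3)\approx1.8K$ [1], and $T_*/T_m\to0$ as $B$ increases. At a fixed $T\ll T_m$ in the Josephson-dominated regime, defects proliferate at

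$$B_d\asymp B_\times(\varepsilon_0d_0/T)^2 .\tag{5.2}$$

Equation (1.1) would require a field exponentially large in $\varepsilon_0d_0/T$. Table 1 compares the results.

Several questions remain open. The constants obtained from the proofs are far too crude to locate $T_d$ in a particular material. We have not determined the order of the transition, or shown that only one transition occurs in the interval (1.2). We have also not proved long-range order of the dual boson field above $T_d$, or a nonzero interlayer stiffness below it. Finally, the reduction of the Lawrence–Doniach theory to Eq. (2.2) is the standard physical approximation of Refs. 4 and 8, and is not part of the proof.

## Appendix A: Block Estimates at Low Temperature

*Cost of a bad block.* Up to a constant, $\omega^*$ is a sum of rotated gradients of the lattice Green function. The second differences of $\Theta$ are therefore at most $C/r^2$ at distance $r$ from the defects. On a block with $r\ge M\ell_J$, the function $\Theta$ lies within $C/M^2$ of an affine function. Given $\epsilon$, choose $M$ to make this error at most $\sqrt\epsilon$.

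Suppose $U_S<\epsilon j|S|$. Then $\Psi$ is within $C\sqrt\epsilon$, in root mean square, of an affine function $A$. The block average of $e^{iA}$ consequently has real part at least $1-C\epsilon$. The modulus of this average is a product over the two slopes $p$ of $A$, reduced to $[-\pi,\pi]$, of the factors

$$\left|\frac{\sin\ell_Jp}{2\ell_J\sin(p/2)}\right|\le1-C^{-1}\min(1,\ell_J^2p^2).$$

For small $\epsilon$, both slopes are thus within $C\sqrt\epsilon/\ell_J$ of multiples of $2\pi$. After these multiples are subtracted, $A$ varies by at most $C\sqrt\epsilon$ on $S$. It must then lie within $C\sqrt\epsilon$ of a multiple of $2\pi$. The block is therefore good if $\epsilon$ is small, and a bad block has $U_S\ge\epsilon j|S|\ge4\epsilon g$.

*Average Josephson energy.* For uniform coupling, $\ln\Xi(0)$ is convex in $j$ and vanishes at $j=0$. Hence $jL^3\langle\cos\vartheta\rangle_j\ge\ln\Xi(0)$.

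We bound the right side by Jensen's inequality. As trial distribution, add $\frac j2\sum\varphi^2$ to the action of the $q\ne0$ modes, and restrict each layer mean to $[-1/L,1/L]$. For large $L$, its relative entropy is at most

$$\frac L2\sum_{q\ne0}\ln\Big(1+\frac j{\kappa\hat q^4}\Big)+L\ln(\pi L)\le CL^3j/g .$$

Its mean square phase is at most $L^{-2}\sum_q(\kappa\hat q^4+j)^{-1}+L^{-2}\le C/g$. It follows that $\ln\Xi(0)\ge jL^3(1-C/g)$. Applying this result at coupling $j/2$ gives

$$\langle\cos\vartheta\rangle_{j/2}\ge1-C/g .\tag{A1}$$

*Proof of Eq. (3.3).* Let $R$ be the sum of $j(\vartheta-P_S\vartheta)^2$ over the sites of the $N$ disjoint blocks. Two applications of the discrete Poincaré inequality give

$$R\le Cj\ell_J^4\sum|\nabla\nabla\vartheta|^2\le C\kappa\sum(\nabla^2\varphi)^2 .$$

We can therefore fix $s\le1/2$ so that $sR\le H_{\rm el}(\nabla\varphi)/2T$.

A plane wave differs from its affine fit on a block by at most $C\min(1,q^4\ell_J^4)$ in mean square. Summing over modes gives $\langle R\rangle_0\le CNj\ell_J^4/\kappa\le CN$. Diagonalizing $R$, and using $-\frac12\ln(1-2a)\le2a$ for $0\le a\le\frac14$, we find

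$$\langle e^{sR}\rangle_0\le e^{2s\langle R\rangle_0}\le e^{CN}.\tag{A2}$$

After normalization, the factor $e^{sR}$ only increases the Gaussian covariance. The cosine part of $sU_S$ lowers the coupling on $S$ to $(1-s)j$ and supplies a constant $e^{sj|S|}$. By facts (i) and (ii) of Sec. 3.1, the left side of Eq. (3.3) is at most

$$e^{CN+sjN|S|}\,\Xi'(0),$$

where the prime denotes the lowered couplings.

Now restore the couplings continuously. They never fall below $j/2$, so fact (iii) and Eq. (A1) give

$$\ln\Xi(0)-\ln\Xi'(0)\ge sjN|S|\,(1-C/g).$$

Since $j|S|\le36g$, Eq. (3.3) follows.

## Appendix B: Construction of the Spin Waves and Defect Fields

*A map which collapses the inert boxes.* Work in one layer, with continuous coordinate $\xi=x/\ell$ and Euclidean distances. Two level-$l$ boxes meeting this layer have centers within $4r_l$ vertically. Their centers are therefore more than $r_{l+1}/3$ apart horizontally. Surround each center by a disk of radius $\rho_l=r_l^{5/4}$. Disks of the same level are disjoint.

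Let $\Phi_l$ be the identity outside these disks. Inside each disk it acts radially, sending radii $[0,4r_l]$ to zero and $[4r_l,\rho_l]$ linearly onto $[0,\rho_l]$. It moves points by at most $4r_l$, and its Lipschitz constant is $(1-4r_l^{-1/4})^{-1}$.

At stage $k$ set $\Phi=\Phi_{k-1}\circ\cdots\circ\Phi_0$, with $\Phi$ the identity for $k=0$. For large $r_0$,

$${\rm Lip}\,\Phi\le\prod_l(1-4r_l^{-1/4})^{-1}\le2,\qquad|\Phi(\xi)-\xi|\le r_k/2 .\tag{B1}$$

The unit neighborhood of a level-$l$ box lies within $3r_l$ of its center. The lower-level maps move it by at most $r_l/2$, and $\Phi_l$ then collapses it to a point. Thus $\Phi$ is constant on the unit neighborhood of every inert box.

*Smoothing.* Let $\zeta$ be a smooth radial function with unit integral, supported in the unit disk. For a Lipschitz function $b$, put $a(x)=(\zeta*b)(x/\ell)$. The squared first and second derivatives of $\zeta*b$ at a point are at most $C\int|\nabla b|^2$, taken over the unit disk about that point. Each lattice difference supplies a factor $1/\ell$, and there are $\ell^2$ sites per unit area. Therefore

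$$Q(\nabla a)\le C(\kappa/\ell^2+t)\int|\nabla b|^2d^2\xi\le C\beta\int|\nabla b|^2d^2\xi .\tag{B2}$$

*Spin waves.* Let $v(r)$ equal 1 for $r\le4r_k$, vanish for $r\ge r_{k+1}/20$, and be linear in $\ln r$ in between. Take $b(\xi)=v(|\Phi(\xi)-\xi_u|)$, where $\xi_u$ is the position of the group's center.

By Eq. (B1), $b=1$ within $3.5r_k$ of $\xi_u$, and $b=0$ beyond $r_{k+1}/20+r_k/2$. In between,

$$|\nabla b|\le\frac{C}{|\xi-\xi_u|\,\ln r_k}.$$

Hence $\int|\nabla b|^2\le C/\ln r_k$. The smoothed function $a$ has all the properties used in Sec. 4.2, including Eq. (4.4).

*Admissible positions.* Now take $k=k_*$. Call a plaquette admissible if, for every $l<k_*$, it is at least $2\rho_l$ from the centers of all level-$l$ boxes meeting its layer. The squares $\Lambda_\pm$ are wider than every $r_{l+1}$. The excluded fraction of each square is therefore at most

$$C\sum_l\rho_l^2/r_{l+1}^2=C\sum_lr_l^{-1/2}\le\tfrac12 .$$

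*Defect fields.* For admissible positions $\xi_\pm$, let $d(\xi)$ be the distance to the nearer one. Start with the angle $\arg(\xi-\xi_+)-\arg(\xi-\xi_-)$. It is single-valued outside a disk containing both squares, and we cut it off smoothly there over a length of order $L/\ell$. Near each defect we smoothly replace the nonsingular term by a constant.

This gives an angle $\Omega$ on the torus with $|\nabla\Omega|\le C/d$. For $d\le10$ it equals $\pm\arg(\xi-\xi_\pm)$ plus a constant.

A point moved by $\Phi_l$ is at least $\rho_l$ from both defects and moves by at most $4r_l$. Thus $d(\Phi_l(\xi))\ge(1-4r_l^{-1/4})\,d(\xi)$. By Eq. (B1), $d(\Phi(\xi))\ge d(\xi)/2$, so that

$$|\nabla(\Omega\circ\Phi)|\le C/d .\tag{B3}$$

Each $\Phi_l$ can be deformed to the identity within disks containing neither defect. The angle $\Omega\circ\Phi$ therefore has the same windings as $\Omega$.

For $d>1$, smooth $\Omega\circ\Phi$ with $\zeta$, using local branches. For $1<d<9$ this changes nothing, because $\Phi$ is the identity near the defects and the argument function is harmonic. Let $\psi$ be the resulting angle on the sites, and let $\eta$ be its increments along the bonds. This configuration lies in the required sector. On every inert box, $\psi$ is constant and $\eta=0$.

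The estimate (B2) is local, so with Eq. (B3) it bounds the contribution of $d\ge5$ to $Q(\eta)$ by $C\beta\ln L$. For $d<5$, at a distance of $r$ lattice spacings from a defect, we have $|\eta|\le C/r$ and $|{\rm div}\,\eta|\le C/r^2$. This region contributes at most $C\kappa+Ct\ln(5\ell)$. Summing over the $L$ layers gives Eq. (4.9).

## TABLE 1

Results for the defect unbinding temperature.

| Regime | Earlier work | Proved here for Eq. (2.2) |
|---|---|---|
| Magnetic coupling dominant | Kosterlitz–Thouless unbinding at $T_d\propto\Gamma$, neglecting $J$ [4] | $T_d\asymp\Gamma$ whenever $\sqrt{KJ}\le\Gamma$ |
| Josephson coupling dominant | $T_d\propto1/\ln B$ [1,2]; approximate decoupling line $\propto B^{-1/2}$ without defects [6,8] | $T_d\asymp\varepsilon_0d_0(B_\times/B)^{1/2}$ whenever $\sqrt{KJ}\ge\Gamma$ |
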